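# The Banach–Mazur compactum is the Alexandroff compactification of a Hilbert cube manifold: a proof by polynomial norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that for every $n\ge2$ the complement of the Euclidean point in the Banach–Mazur compactum $Q(n)$ is a Hilbert cube manifold. The required disjoint approximations are given by one integral formula, taken with two consecutive even exponents.

## 1. Introduction

The Banach–Mazur compactum $Q(n)$ consists of the isometry classes of real $n$-dimensional normed spaces. Throughout, $n\ge 2$, and $\mathrm{Eucl}\in Q(n)$ is the class of Euclidean space. The study of the topology of $Q(n)$ rests on the following result of Ageev, Bogatyi and Fabel [ABF] (see also [An1]).

**Theorem 1.1.** *$Q(n)$ is an absolute extensor.*

Ageev and Bogatyi [AB] showed that $Q(2)$ is nevertheless not homeomorphic to the Hilbert cube $I^\infty$. Away from the Euclidean point, the local structure of $Q(n)$ was determined by Ageev and Repovš [AR] for $n=2$, and by Ageev, Bogatyi and Repovš [ABR] and Antonyan [An2] for all $n$. Our purpose is to give a simpler proof of their result.

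**Theorem 1.2.** *$Q_{\mathcal E}(n)=Q(n)\setminus\{\mathrm{Eucl}\}$ is an $I^\infty$-manifold, and $Q(n)$ is its Alexandroff compactification.*

We keep the plan of [AR] and [ABR], which combines Theorem 1.1 with Toruńczyk's characterization of $I^\infty$-manifolds. The work then lies in finding two maps close to the identity whose images can be told apart.

In [ABR] this is done on the $O(n)$-space of convex bodies in Löwner position. One map produces strictly convex bodies. The other produces bodies that are not strictly convex, and it is assembled from Palais slices, approximations that preserve stabilizers, and an equivariant partition of unity. The later papers [AJ] and [GJ] treat other $O(n)$-spaces of convex sets. There the two images are distinguished by whether the intersection with the unit sphere has interior points, and a further theorem identifies the orbit space with $Q(n)$.

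Our maps are defined directly on $Q(n)$, with no choice of position and no theory of transformation groups. A norm is the maximum of the functionals in its dual ball. Replacing this maximum by the $L^{2k}$-mean gives a nearby norm whose $2k$-th power is a polynomial. By unique factorization, only a Euclidean norm can have this property for both $k$ and $k+1$.

The averaged norms themselves are well known. Up to normalization, they are the support functions of the $L^p$-centroid bodies of Lutwak and Zhang [LZ]. Approximation of norms by roots of polynomials was studied by Barvinok [Ba], and Klartag and Novikov [KN] used the continuity of his construction in another problem. Our formula (2), and a slightly sharper form of Lemma 3.3(c), appear in Ahmadi, de Klerk and Hall [AKH; Theorem 3.1], who credit the argument to a referee. We reproduce a variant of it. What appears to be new is the use of these norms, in two consecutive degrees, to study the topology of $Q(n)$.

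The proof of Theorem 1.2 is complete at the end of Section 3. Section 4 is a supplement, which shows that the same norms also give Theorem 1.1.

## 2. Preliminary facts and results

All maps are continuous. For a norm $p$ on $\mathbb R^n$, let $[p]\in Q(n)$ be the class of $(\mathbb R^n,p)$. Thus $[p]=[q]$ if and only if $q=p\circ T$ for some $T\in GL(n)$. The Banach–Mazur metric
$$d([p],[q])=\inf\{\log c\mid p\le q\circ T\le c\,p\ \text{ for some }T\in GL(n)\}$$
makes $Q(n)$ a compact metric space. Since $GL(n)$ contains the dilations, for $a,b>0$ we have
$$a\,p\le q\le b\,p\quad\Longrightarrow\quad d([p],[q])\le\log(b/a).\tag{1}$$
For maps $f,g$ into a metric space, $\operatorname{dist}(f,g)$ denotes their uniform distance.

A metric space $X$ is an *absolute neighborhood extensor* (ANE) if every map into $X$ from a closed subset of a metric space $Z$ extends over a neighborhood of that subset. It is an *absolute extensor* (AE) if every such map extends over $Z$. An open subset of an ANE is an ANE, and a contractible ANE is an AE [Hu]. We use Toruńczyk's theorem in its disjoint cells form, with $I=[0,1]$.

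**Theorem 2.1** ([T; Theorem 1]). *Let $X$ be a locally compact separable metric ANE. Suppose that for all $m\ge 0$, all $\varepsilon>0$ and all maps $g_1,g_2:I^m\to X$, there are maps $h_1,h_2:I^m\to X$ with $\operatorname{dist}(g_i,h_i)<\varepsilon$ and $\operatorname{Im}h_1\cap\operatorname{Im}h_2=\varnothing$. Then $X$ is an $I^\infty$-manifold.*

It reduces Theorem 1.2 to the following statement.

**Theorem 2.2.** *For every $\delta>0$ there are maps $\varphi_1,\varphi_2:Q(n)\to Q(n)$ with $\operatorname{dist}(\varphi_i,\operatorname{Id})<\delta$ and $\operatorname{Im}\varphi_1\cap\operatorname{Im}\varphi_2\subset\{\mathrm{Eucl}\}$.*

*Proof of Theorem 1.2 from Theorem 2.2.* The set $Q_{\mathcal E}(n)$ is open in the compact AE $Q(n)$, so it is a locally compact separable ANE. Let $g_1,g_2:I^m\to Q_{\mathcal E}(n)$ and $\varepsilon>0$ be given. Choose $\delta\in(0,\varepsilon)$ smaller than the distance from $\mathrm{Eucl}$ to the compact set $\operatorname{Im}g_1\cup\operatorname{Im}g_2$.

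The maps $h_i=\varphi_i\circ g_i$ are $\delta$-close to $g_i$, so they miss $\mathrm{Eucl}$. Hence they are maps into $Q_{\mathcal E}(n)$ with disjoint images, and Theorem 2.1 applies.

Finally, $Q(n)$ is an AE with more than one point, so it has no isolated points. Being compact, it is the Alexandroff compactification of $Q_{\mathcal E}(n)$. ∎

## 3. Proof of Theorem 2.2

For an integer $k\ge1$ put
$$P_k=\{[p]\in Q(n)\mid p^{2k}\text{ is a polynomial on }\mathbb R^n\}.$$
A linear substitution takes polynomials to polynomials, so this condition does not depend on the representative $p$. Theorem 2.2 follows from the next two theorems by taking $\varphi_1=f_k$ and $\varphi_2=f_{k+1}$ with $k$ large.

**Theorem 3.1.** *$P_k\cap P_{k+1}=\{\mathrm{Eucl}\}$ for every $k\ge 1$.*

**Theorem 3.2.** *There are maps $f_k:Q(n)\to P_k$ such that $\operatorname{dist}(f_k,\operatorname{Id})\to0$ as $k\to\infty$.*

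*Proof of Theorem 3.1.* Clearly $\mathrm{Eucl}$ lies in every $P_k$. Suppose that $A=p^{2k}$ and $B=p^{2k+2}$ are both polynomials. Then $B^k=A^{k+1}$, so $A^k$ divides $B^k$. Since $\mathbb R[x_1,\dots,x_n]$ is a unique factorization domain, $A$ divides $B$. Thus $p^2=B/A$ is a polynomial. It is homogeneous of degree $2$ and positive away from the origin, so it is a positive definite quadratic form. Hence $[p]=\mathrm{Eucl}$. ∎

*Proof of Theorem 3.2.* The dual ball of a norm $p$,
$$K_p=\{y\in\mathbb R^n\mid \langle x,y\rangle\le p(x)\text{ for all }x\},$$
is a symmetric convex body, and $p(x)=\max_{y\in K_p}\langle x,y\rangle$. Define
$$p_k(x)=\left(\frac1{\operatorname{vol}K_p}\int_{K_p}\langle x,y\rangle^{2k}\,dy\right)^{1/(2k)}.\tag{2}$$
This is the $L^{2k}$-norm of the function $\langle x,\cdot\rangle$ for the uniform probability measure on $K_p$. Since $K_p$ has interior points, $p_k$ is a norm on $\mathbb R^n$. Expanding the integrand shows that $p_k^{2k}$ is a polynomial in $x$, so $[p_k]\in P_k$.

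**Lemma 3.3.** *For all norms $p,q$ on $\mathbb R^n$ and all $k\ge1$:*

(a) *$(p\circ T)_k=p_k\circ T$ for every $T\in GL(n)$;*

(b) *if $p\le q\le c\,p$, then $c^{-n}p_k\le q_k\le c^{n+1}p_k$; and*

(c) *$\theta_k\,p\le p_k\le p$, where $\theta_k=(1-\frac1k)(2k)^{-n/(2k)}$.*

*Proof.* (a) We have $K_{p\circ T}=T^*K_p$. Substitute $y=T^*z$ in (2). The Jacobian cancels against the change in volume, and $\langle x,T^*z\rangle=\langle Tx,z\rangle$.

(b) Here $c\ge1$ and $K_p\subset K_q\subset cK_p$. On passing from $K_p$ to $K_q$, the volume is therefore multiplied by a factor in $[1,c^n]$, and the integral in (2) by a factor in $[1,c^{n+2k}]$. So $c^{-n}p_k^{2k}\le q_k^{2k}\le c^{n+2k}p_k^{2k}$, which implies (b).

(c) The upper bound holds because $|\langle x,y\rangle|\le p(x)$ on $K_p$. For the lower bound, fix $x$ and choose $y_0\in K_p$ with $\langle x,y_0\rangle=p(x)$. The set
$$M=\left(1-\tfrac1{2k}\right)y_0+\tfrac1{2k}K_p$$
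lies in $K_p$ by convexity, and $\operatorname{vol}M=(2k)^{-n}\operatorname{vol}K_p$. For $y\in M$,
$$\langle x,y\rangle\ge\left(1-\tfrac1{2k}\right)p(x)-\tfrac1{2k}\,p(x)=\left(1-\tfrac1k\right)p(x)\ge 0.$$
Restricting the integral in (2) to $M$ gives $p_k(x)\ge\theta_k\,p(x)$. ∎

Now set $f_k([p])=[p_k]$, which is well defined by (a). If $p\le q\circ T\le c\,p$, then (a) and (b) give $c^{-n}p_k\le q_k\circ T\le c^{n+1}p_k$. By (1),
$$d\big(f_k([p]),f_k([q])\big)\le(2n+1)\,d([p],[q]),$$
so $f_k$ is continuous. By (c) and (1), $\operatorname{dist}(f_k,\operatorname{Id})\le-\log\theta_k$ for $k\ge2$, and $\theta_k\to1$. ∎

This proves Theorem 2.2, and with it Theorem 1.2.

## 4. Proof of Theorem 1.1

The usual proof of Theorem 1.1 goes through equivariant extensors and their orbit spaces. We show that it also follows from Lemma 3.3 and the following standard facts.

($\alpha$) A compact metric space $X$ is an ANE if, for every $\varepsilon>0$, some map $X\to X$ that factors through a compact polyhedron is joined to $\operatorname{Id}_X$ by a homotopy whose tracks have diameter less than $\varepsilon$ (Hanner [Ha]).

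($\beta$) A subset of $\mathbb R^N$ defined by a first-order formula over the ordered field $\mathbb R$ is semialgebraic. A compact semialgebraic set is homeomorphic to a compact polyhedron (see [BCR]).

($\gamma$) The quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation is homeomorphic to a compact semialgebraic set (Brumfiel [Br]).

**Lemma 4.1.** *Each $P_k$ is homeomorphic to a compact polyhedron.*

*Proof.* In the finite-dimensional space of homogeneous polynomials of degree $2k$ on $\mathbb R^n$, let $S$ be the set of those $A$ that are convex and satisfy
$$|x|^{2k}\le A(x)\le n^k|x|^{2k}\quad\text{for all }x,$$
where $|\cdot|$ is the Euclidean norm. This set is closed and bounded, and it is semialgebraic by ($\beta$).

For $A\in S$, the function $A^{1/(2k)}$ is the Minkowski functional of the symmetric convex body $\{A\le1\}$, so it is a norm. Put $\pi(A)=[A^{1/(2k)}]\in P_k$. By (1), $\pi$ is continuous. It maps $S$ onto $P_k$, because by John's theorem [J] every class contains a norm $p$ with $|x|\le p(x)\le\sqrt n\,|x|$.

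The relation $\pi(A)=\pi(B)$ on $S$ is closed, since $\pi$ is continuous. It is semialgebraic, since it says that $B=A\circ T$ for some $T\in GL(n)$. As $S$ is compact, $P_k$ is homeomorphic to the quotient of $S$ by this relation. Now apply ($\gamma$) and ($\beta$). ∎

To finish the proof of Theorem 1.1, put $p_{k,t}=(1-t)p+t\,p_k$ and
$$H_k([p],t)=[p_{k,t}],\qquad t\in I.$$
Properties (a)–(c) of Lemma 3.3 hold with $p$ in place of $p_k$, and they pass to convex combinations. So they hold for $p_{k,t}$. As in Section 3, $H_k$ is therefore well defined and $(2n+1)$-Lipschitz in the first variable. It is continuous in $t$ by (1), and hence jointly continuous.

Thus $H_k$ is a homotopy from $\operatorname{Id}$ to $f_k$. For $k\ge2$ its tracks have diameter at most $-2\log\theta_k$, which tends to $0$. By Lemma 4.1 and ($\alpha$), $Q(n)$ is an ANE. Since $P_1=\{\mathrm{Eucl}\}$, the homotopy $H_1$ contracts $Q(n)$ to a point. Hence $Q(n)$ is an AE. ∎
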